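# The optimal contraction inequality for the generalized Schrödinger problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the best rate at which the generalized entropic cost decreases along the gradient flow of a $(\rho,n)$-convex function, in terms of the cost and of the free energy gap between the endpoints. The inequality holds on metric spaces, in particular for the heat flow on $\mathrm{RCD}^*(\rho,n)$ spaces. It is optimal for all values of the parameters and explicit when $\rho\ge0$. When $\rho=0$, Gaussian measures are extremal. We also show that contraction for a single noise parameter does not imply the curvature bound.

**Key words:** Schrödinger problem, gradient flow, curvature-dimension condition, Riccati inequality.

## 1 Introduction

Let $(S_t)$ be the gradient flow of a function $F$, and let $I$ be the squared slope of $F$. For $\varepsilon>0$, Gentil, Léonard and Ripani [GLR] consider the cost

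$$A^\varepsilon(x,y)=\inf\Big\{\frac12\int_0^1\big(|\dot\omega_s|^2+\varepsilon^2I(\omega_s)\big)\,ds\ ;\ \omega_0=x,\ \omega_1=y\Big\}.$$

When $F$ is the entropy on the Wasserstein space, this is the dynamical form of the Schrödinger problem. Their main rigorous result [GLR, §5.4] concerns smooth positive densities on a compact $n$-dimensional manifold with $\mathrm{Ric}\ge\rho$:

$$A^\varepsilon(S_tx,S_ty)\le e^{-2\rho t}A^\varepsilon(x,y)-\frac1n\int_0^te^{-2\rho(t-u)}\big(F(S_uy)-F(S_ux)\big)^2du.\tag{1}$$

They also prove (1) for $(\rho,n)$-convex functions on Euclidean space, and derive it heuristically for general functionals on the Wasserstein space. Introduce the dimensionless quantities

$$k=\rho\varepsilon,\qquad a=\frac{A^\varepsilon(x,y)}{n\varepsilon},\qquad \delta=\frac{F(y)-F(x)}n .$$

One always has $a\ge|\delta|$, and (1) says that the cost decreases at rate at least $n(2ka+\delta^2)$. We find the largest function $\Psi_k(a,\delta)$ which can replace $2ka+\delta^2$.

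- The rate $n\Psi_k(a,\delta)$ is valid for every $\mathrm{EVI}_{\rho,n}$ gradient flow on a metric space (Theorem 6). Neither compactness, smoothness nor existence of minimizers is needed.
- For all $\rho,n,\varepsilon$ and all $a\ge|\delta|$, this rate is attained on an interval or on a hyperbolic plane (Theorem 7).
- For $\rho\ge0$ it is explicit (Proposition 4). In particular,

$$\Psi_0(a,\delta)=2(\cosh\delta\cosh\theta-1),\tag{2}$$

  where $\theta\in[0,|\delta|]$ is the unique solution of $\cosh\theta+(a-\theta)\sinh\theta=\cosh\delta$.

*Schrödinger problem.* For the heat flow on $\mathbf R^n$, Ripani [R] obtained the rate $2n(\cosh\delta-1)$. Formula (2) is strictly larger whenever $\delta\neq0$, by a factor $1+\cosh\delta$ when $a=|\delta|$, and it is attained by Gaussian measures (Corollary 8). Shenfeld [Sh] refined Ripani's bound on $\mathbf R^n$ in another direction, using a matrix-valued entropy; his rate is not a function of $a$ and $\delta$.

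For $\varepsilon=0$, Bolley, Gentil, Guillin and Kuwada [BGGK] proved that (1) is equivalent to the curvature-dimension condition. It is suggested in [GLR, §2.3] that such an equivalence persists for $\varepsilon>0$. For a fixed $\varepsilon$ it fails, both on the line and for the heat flow (Theorem 9).

Two ingredients come from earlier work. The Riccati inequalities (4) below are due to Conforti [C] when $n=\infty$, and to Clerc, Conforti and Gentil [CCG1, CCG2] when $\rho=0$. Deforming a path by the flow goes back to [OW, DS], and was carried out for $A^\varepsilon$ on metric spaces, without dimension, by Monsaingeon, Tamanini and Vorotnikov [MTV]. What yields the optimal rate is the coupling of the two Riccati inequalities by a Cauchy–Schwarz constraint.

Section 2 defines and studies $\Psi_k$. Section 3 contains the metric estimate, and Section 4 the contraction inequality and its optimality. Section 5 is devoted to the entropy.

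## 2 Warm up in $\mathbf R^d$

### 2.1 Two Riccati inequalities

Let $F$ be smooth with $F''\ge\rho\,\mathrm{Id}+F'\otimes F'/n$, and let $\omega$ solve the Newton equation $\ddot\omega=\varepsilon^2F''F'(\omega)$. Set

$$p=\frac{|\dot\omega+\varepsilon F'|^2}{2n\varepsilon},\qquad q=\frac{|\dot\omega-\varepsilon F'|^2}{2n\varepsilon},\qquad E=\frac{|\dot\omega|^2-\varepsilon^2|F'|^2}{2n\varepsilon}.\tag{3}$$

The energy $E$ is constant. We have $(\dot\omega\pm\varepsilon F')'=\pm\varepsilon F''(\dot\omega\pm\varepsilon F')$ and $F'\cdot(\dot\omega+\varepsilon F')=n(p-E)$. Therefore

$$p'\ge R(p),\qquad -q'\ge R(q),\qquad pq\ge E^2,\qquad\text{where } R(z)=(z-E)^2+2kz.\tag{4}$$

The first two are equalities if $F''=\rho\,\mathrm{Id}+F'\otimes F'/n$. The same computation is valid on a Riemannian manifold. If $\omega$ is a minimizer, then

$$\int_0^1p=a+\delta,\qquad\int_0^1q=a-\delta.\tag{5}$$

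The derivative of the action of $S_t\omega$ at $t=0$ is $-[F'\cdot\dot\omega]_0^1=-n\mathcal D$, where

$$\mathcal D=\tfrac12\big(p(1)-p(0)+q(0)-q(1)\big).$$

**Definition 1.** Let $k\in\mathbf R$ and $a\ge|\delta|$. A *profile* consists of a real number $E$ and bounded functions $p,q\ge0$ on $(0,1)$ satisfying (5) and, in the sense of distributions, (4). We define $\Psi_k(a,\delta)$ as the infimum of $\mathcal D$ over all profiles.

Such $p,q$ have bounded variation, and their boundary values are one-sided limits. The constraints are convex in $(p,q,E)$. Integrating (4), and using Jensen's inequality and $E^2\le\int p\int q$, we get

$$\Psi_k(a,\delta)\ge 2ka+\delta^2+\big(a-\sqrt{a^2-\delta^2}\big)^2.\tag{6}$$

### 2.2 The rate function

We use the comparison principle freely. A bounded function is a supersolution of $z'=R(z)$ if and only if it stays above the solution issued from any point of its graph. So the maximum of two supersolutions is a supersolution, and a supersolution can cross a solution only upwards. When $E\neq0$, the map $z\mapsto E^2/z$ exchanges the equations $z'=R(z)$ and $z'=-R(z)$.

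Given $E$, put

$$m=E-k,\quad\kappa=E^2-m^2,\quad\Theta=a-m,\quad \mathsf c=\cos\sqrt\kappa,\quad\mathsf s=\frac{\sin\sqrt\kappa}{\sqrt\kappa},$$

with the usual meaning for $\kappa\le0$. Note that $R(z)=(z-m)^2+\kappa$. Define

$$H(E)=\frac{2(\cosh\delta\cosh\Theta-\mathsf c)}{\mathsf s},\qquad G(E)=\mathsf c\cosh\Theta+m\,\mathsf s\sinh\Theta-\cosh\delta .$$

**Lemma 2 (Exact pairs).** *Every profile has $\kappa<\pi^2$. If $\kappa<\pi^2$, there is a unique pair $(\bar p,\bar q)$ satisfying (5), $\bar p'=R(\bar p)$ and $-\bar q'=R(\bar q)$. For this pair $\mathcal D=H(E)$, and $\bar p\bar q-E^2$ has everywhere the sign of $G(E)$.*

**Proof.** ◁ For a profile, $u=\exp\int_0^s(m-p)$ is positive on $[0,1]$ and satisfies $u''+\kappa u\le0$. Testing against $\sin\pi s$ gives $\kappa<\pi^2$.

Let $u_\pm>0$ solve $u''+\kappa u=0$ with $u_\pm(0)=1$ and $u_\pm(1)=e^{-\Theta\mp\delta}$. Then $\bar p(s)=m-u_+'/u_+(s)$ and $\bar q(1-s)=m-u_-'/u_-(s)$. In particular

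$$\bar p(0)=m+\frac{\mathsf c-e^{-\Theta-\delta}}{\mathsf s},\qquad\bar p(1)=m+\frac{e^{\Theta+\delta}-\mathsf c}{\mathsf s}.$$

The values $\bar q(1)$ and $\bar q(0)$ are given, in this order, by the same formulas with $-\delta$. This yields $\mathcal D=H(E)$ and $\bar p\bar q(0)-E^2=2e^{-\delta}G(E)/\mathsf s^2$. Finally, $(\bar p\bar q-E^2)'=(\bar p-\bar q)(\bar p\bar q-E^2)$. ▷

**Proposition 3 (Minimizing profiles).** *The infimum $\Psi_k(a,\delta)$ is attained with $E\ge0$. Every such minimizer satisfies one of the following.*

1. *$pq=E^2$ almost everywhere. If moreover $E=0$, then $a=|\delta|$ and $(p,q)$ is the exact pair.*
2. *$(p,q)$ is the exact pair, $pq>E^2$ on $[0,1]$, $H'(E)=0$, $\Theta<0$ and $k<0$.*

**Proof.** ◁ *Existence.* The exact pair with $E=0$ is a profile, since its components cannot cross the solution $0$. Replacing $E$ by $|E|$ preserves the constraints, so we take $0\le E\le a$.

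Along a minimizing sequence, the nonnegative measures $p'-2kp$ and $-q'-2kq$ have bounded mass. Helly's theorem gives a limiting profile. Since $e^{-2ks}p$ is nondecreasing and $e^{2ks}q$ is nonincreasing, $\mathcal D$ is lower semicontinuous along the sequence.

*The dichotomy.* Consider a minimizer. Let $\tilde p=E^2/q$, with $\tilde p=0$ if $E=0$. This is a supersolution, and $\tilde p\le p$. Let $z_c$ be the solution with $z_c(0)=c$. We claim that

$$p=\max(\tilde p,z_{p(0)}).$$

The inequality $\ge$ holds by comparison. Suppose equality fails. The integral of $z_c$ tends to infinity as $c$ approaches the blow-up threshold. Hence for some $c>p(0)$, the supersolution $p^*=\max(\tilde p,z_c)$ has the same integral as $p$. We have $z_c(1)\le p(1)$, since otherwise $z_c>p$ everywhere. So $(p^*,q,E)$ is a profile with $p^*(0)>p(0)$ and $p^*(1)\le p(1)$, which contradicts minimality.

If $E=0$, the claim and its analogue for $q$ show that the pair is exact, and $pq>0$ unless $a=|\delta|$. If $E>0$, the claim shows that $\{pq>E^2\}$ is an interval starting at $0$, on which $p$ is a solution. By symmetry it is also an interval ending at $1$, on which $q$ is a solution.

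So either case 1 holds, or the pair is exact with $pq>E^2$ on $[0,1]$. In the latter case the exact pairs of nearby energies are profiles, and hence $H'(E)=0$.

*The sign of $\Theta$.* In this latter case, put $w_\pm(s)=u_\pm(s)u_\pm(1-s)/u_\pm(1)$ and $\hat q(s)=q(1-s)$. The functions $w_\pm$ are positive, symmetric about $1/2$, and equal to $1$ at both ends. Moreover $w_+'+2(p-m)w_+$ is constant, being a Wronskian.

The derivative $\dot p=\partial_E\bar p$ has zero mean and solves $\dot p'=2(p-m)\dot p-2(p-E)$. Integrating $(w_+\dot p)'$, and doing the same for $\hat q$, we find

$$-H'(E)=\int w_+(p-E)+\int w_-(\hat q-E).$$

Suppose $\Theta\ge0$ and, by symmetry, $\delta\ge0$. Writing out $u_\pm$ gives $w_\pm=w_0+2\cosh(\Theta\pm\delta)\,w_1$ with $w_1\ge0$, so $w_+\ge w_-$. Also $p\ge\hat q$, since they solve the same equation and $\int p\ge\int\hat q$. Using the symmetry of the weights,

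$$-H'(E)\ge\frac12\int(w_++w_-)(p+q-2E)>0,$$

a contradiction. Thus $\Theta<0$. Since $\Theta-k=a-E>0$, we also have $k<0$. ▷

**Proposition 4 (Explicit formula).** *If $k\ge0$, then $G$ has exactly one root $E\in[0,a]$ with $\kappa<\pi^2$, and $\Psi_k(a,\delta)=H(E)$. For $k=0$ this is (2), with $\theta=a-E$.*

**Proof.** ◁ A root $E>0$ gives an exact pair with $\bar p\bar q=E^2$. This is a profile, and it forces $a>|\delta|$. As $G(0)=\cosh a-\cosh\delta$, the case $a=|\delta|$ follows from Proposition 3. Assume $a>|\delta|$.

Take any profile with $E>0$, and the exact pair with the same energy. The function $p-\bar p$ has zero mean and changes sign only from $-$ to $+$. Thus $0<p(0)\le\bar p(0)$ and $p(1)\ge\bar p(1)$, and similarly for $q$ in reversed time. So passing to the exact pair does not increase $\mathcal D$.

Since $R\ge0$ on $[0,\infty)$, the function $\bar p$ is positive and nondecreasing. Hence

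$$\int\Big(\frac1p-\frac1{\bar p}\Big)\ge-\int\frac{p-\bar p}{\bar p^2}\ge0,\qquad\text{and so}\qquad \int\frac{E^2}{\bar p}\le\int\frac{E^2}p\le\int\bar q .$$

As $E^2/\bar p$ and $\bar q$ solve the same equation, $\bar p\bar q\ge E^2$. The inequality is strict if $pq>E^2$ everywhere.

By Proposition 3, a minimizer with $E\ge0$ is in case 1 and has $E>0$. The exact pair with this energy is then a minimizer too, so it is in case 1 and $G(E)=0$.

Suppose $0<E_1<E_2$ are two roots. A convex combination of the exact pairs of energies $0$ and $E_2$ is a profile of energy $E_1$ with $pq>E_1^2$. This gives $G(E_1)>0$, a contradiction. ▷

## 3 Gradient flows in metric spaces

### 3.1 The setting

Let $(X,d)$ be complete and separable. Let $F:X\to(-\infty,\infty]$ be lower semicontinuous with dense domain, and $I=|\partial F|^2$ its squared descending slope. Fix $\rho\in\mathbf R$ and $n\in(0,\infty)$, and put $\sigma(r)=\sin(r\sqrt{\rho/n})/\sqrt{\rho/n}$.

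We call $(S_t)$ a *$(\rho,n)$-flow* if every $x$ is the starting point of a curve $S_tx$, locally absolutely continuous for $t>0$, which satisfies the inequality $\mathrm{EVI}_{\rho,n}$ of Erbar, Kuwada and Sturm [EKS]. That is, for all $z$ in the domain of $F$ and almost all $t$,

$$\frac d{dt}\sigma\big(\tfrac12d(S_tx,z)\big)^2+\rho\,\sigma\big(\tfrac12d(S_tx,z)\big)^2\le\frac n2\big(1-e^{(F(S_tx)-F(z))/n}\big).$$

Gradient flows of smooth $(\rho,n)$-convex functions on complete manifolds are examples [EKS, Lemma 2.4]. By [EKS, §2], a $(\rho,n)$-flow satisfies

$$\sigma\big(\tfrac12d(S_{t_0}x,S_{t_1}y)\big)^2\le e^{-\rho(t_0+t_1)}\sigma\big(\tfrac12d(x,y)\big)^2+\frac n\rho\big(1-e^{-\rho(t_0+t_1)}\big)\frac{(\sqrt{t_1}-\sqrt{t_0})^2}{2(t_0+t_1)},\tag{7}$$

where the case $\rho=0$ is understood as a limit. It also satisfies the dimension-free inequality

$$\tfrac12\tfrac d{dt}d^2(S_tx,z)+\tfrac\rho2d^2(S_tx,z)\le F(z)-F(S_tx).$$

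We use the following consequences of the latter, see [MS, Theorem 3.5 and Proposition 3.6] and [MTV, §3.1].

- The map $S_t$ is $e^{-\rho t}$-Lipschitz.
- The curve $t\mapsto S_tx$ has speed $\sqrt I$, and $F$ decreases along it at rate $I$.
- The function $e^{2\rho t}I(S_tx)$ is nonincreasing in $t\ge0$, and is locally bounded on $(0,\infty)\times X$.
- The function $\sqrt I$ is a strong upper gradient of $F$. So along a path of finite action, $f=F\circ\omega$ is absolutely continuous and $|f'|\le|\dot\omega|\sqrt{I(\omega)}$.

Integrate the dimension-free inequality over $[0,\tau]$, and bound $F(S_tx)$ from below using either end of the interval. This gives

$$e^{\rho\tau}d^2(S_\tau x,z)\le d^2(x,z)+(2\tau+O(\tau^2))\big(F(z)-F(x)\big)+(\tau^2+O(\tau^3))I(x),\tag{8}$$

$$e^{\rho\tau}d^2(S_\tau x,z)\le d^2(x,z)+(2\tau+O(\tau^2))\big(F(z)-F(S_\tau x)\big)-(\tau^2+O(\tau^3))I(S_\tau x),\tag{9}$$

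with constants depending only on $\rho$.

### 3.2 Deforming a path

For a path $\omega$ of finite action and $b\in\mathbf R$, the metric substitute for $|\dot\omega-bF'|^2$ is

$$Q_\omega(b)=|\dot\omega|^2-2b\,(F\circ\omega)'+b^2I(\omega)\ \ge0 .$$

**Lemma 5.** *Let $h\in C^1[0,1]$ be positive on $(0,1)$. Then $\eta_s=S_{h(s)}\omega_s$ has finite action. For almost every $s$ and all $b,c\in\mathbf R$,*

$$Q_\eta(b)\le e^{-2\rho h}Q_\omega(c)+\Lambda(h)\,(h'+b-c)^2,\qquad\Lambda(h)=\frac{n(1-e^{-2\rho h})}{4\rho h^2}=\frac n{2h}\big(1+O(h)\big).$$

**Proof.** ◁ By the facts above, $\eta$ is continuous on $[0,1]$ and locally absolutely continuous on $(0,1)$. Moreover $I(\eta)\le CI(\omega)$ and $|\dot\eta|\le C(|\dot\omega|+\sqrt{I(\omega)})$. So its action is finite.

Fix a Lebesgue point $s$ of $I\circ\omega$ at which the metric speeds of $\omega,\eta$ and the derivatives of $F\circ\omega$, $F\circ\eta$ exist. Let $r\to0$ along a sequence such that $br\ge0$ and $I(\omega_{s+r})\to I(\omega_s)$. Put

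$$x_r=S_{(cr)_-}\omega_s,\qquad y_r=S_{(cr)_+}\omega_{s+r}.$$

Whatever the sign of $cr$, (8) gives

$$d^2(x_r,y_r)\le r^2Q_\omega(c)+o(r^2).$$

Next, (9) with $\tau=br$, $x=S_{h(s)-br}\omega_s$ and $z=\eta_{s+r}$ gives

$$d^2(S_{h(s)-br}\omega_s,\eta_{s+r})\ge r^2Q_\eta(b)+o(r^2).$$

These last two points are $S_{t_0}x_r$ and $S_{t_1}y_r$, where $t_0=h(s)-br-(cr)_-$ and $t_1=h(s+r)-(cr)_+$. Both times tend to $h(s)>0$, and $t_1-t_0=(h'+b-c)r+o(r)$. Apply (7), divide by $r^2$ and pass to the limit. ▷

Taking $h\equiv t$ and $b=c=\pm\varepsilon$, and averaging over the sign, we see that

$$t\mapsto e^{2\rho t}A^\varepsilon(S_tx,S_ty)\quad\text{is nonincreasing.}\tag{10}$$

## 4 Inequalities based upon $A^\varepsilon$

### 4.1 Contraction inequality

**Theorem 6.** *Let $(S_t)$ be a $(\rho,n)$-flow and $A^\varepsilon(x,y)<\infty$. Let $a_t,\delta_t$ be the values of $a,\delta$ at the pair $(S_tx,S_ty)$. For every $t\ge0$, the upper right derivative satisfies*

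$$\frac{d^+}{dt}A^\varepsilon(S_tx,S_ty)\le-n\,\Psi_k(a_t,\delta_t).\tag{11}$$

*Moreover,*

$$A^\varepsilon(S_tx,S_ty)\le e^{-2\rho t}A^\varepsilon(x,y)-n\int_0^te^{-2\rho(t-u)}\big(\Psi_k(a_u,\delta_u)-2ka_u\big)\,du.\tag{12}$$

By (6), inequality (12) implies (1).

**Proof.** ◁ A nonincreasing function decreases at least by the integral of its pointwise derivative, so (12) follows from (10) and (11). By the semigroup property it suffices to prove (11) at $t=0$. We extract a profile from a minimizing sequence $(\omega^j)$.

*Step 1: the limit.* Set

$$p_j=\frac{Q_{\omega^j}(-\varepsilon)}{2n\varepsilon},\qquad q_j=\frac{Q_{\omega^j}(\varepsilon)}{2n\varepsilon},\qquad E_j=\frac{|\dot\omega^j|^2-\varepsilon^2I(\omega^j)}{2n\varepsilon}.$$

The upper gradient inequality gives $p_jq_j\ge E_j^2$. Along a subsequence, these functions converge weakly to measures $p,q,E$ on $[0,1]$. The masses of $p,q$ are given by (5), and

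$$\lambda^2p+2\lambda E+q\ge0\qquad\text{for all }\lambda\in\mathbf R.\tag{13}$$

Let $\xi$ be continuous with zero mean. The change of time with derivative $1+t\xi$ modifies the action of $\omega^j$ by $-tn\varepsilon\int\xi E_j+O(t^2)$, uniformly in $j$. Letting $j\to\infty$ and then $t\to0^\pm$, we get $\int\xi\,dE=0$. So $E$ is a constant multiple of Lebesgue measure.

*Step 2: variations along the flow.* Let $w\in C^1[0,1]$ be positive on $(0,1)$, and let $z\in C[0,1]$. Apply Lemma 5 to $\omega^j$ with

$$h=tw,\qquad b=-\varepsilon,\qquad c=-\varepsilon+t(w'+2wz).$$

Since $(F\circ\omega^j)'+\varepsilon I(\omega^j)=n(p_j-E_j)$, we obtain

$$\frac12\int Q_\eta(-\varepsilon)\le n\varepsilon\int p_j-nt\int\big[2kwp_j+(w'+2wz)(p_j-E_j)-wz^2\big]+O(t^2).$$

The remainder is uniform in $j$, because the actions are bounded. The left side is the action of $\eta$ plus $\varepsilon(F(\eta_1)-F(\eta_0))$. So it is at least $B_+(\eta_0,\eta_1)$, where

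$$B_\pm(x,y)=A^\varepsilon(x,y)\pm\varepsilon\big(F(y)-F(x)\big).$$

Let $j\to\infty$ and then $t\to0^+$. With

$$L(w,z)=\int2kw\,dp+\int(w'+2wz)\,d(p-E)-\int wz^2\,ds,$$

we find

$$L(w,z)\le0\qquad\text{if }w(0)=w(1)=0,\tag{14}$$

$$\frac{d^+}{dt}\Big|_{t=0}B_+(S_tx,S_ty)\le-nL(w,z)\qquad\text{if }w(0)=w(1)=1.\tag{15}$$

Reversing the paths gives the corresponding statements for $q$ and $B_-$.

*Step 3: conclusion.* We have $A^\varepsilon=(B_++B_-)/2$, and neither upper derivative is $+\infty$. If one of them is $-\infty$ there is nothing to prove, so assume both are finite.

Then (15) with $w\equiv1$ and arbitrary $z$ shows that $p$ has a density in $L^2(0,1)$. Letting $z\to p-E$ in $L^2$, we may replace $L(w,z)$ by

$$\int\big[wR(p)+w'(p-E)\big].$$

By approximation, (14) extends to all nonnegative test functions $w$, and says that $p'\ge R(p)$. In particular $e^{-2ks}p$ is nondecreasing, so $p$ has boundary values with $p(0)<\infty$.

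In (15), let $w\le1$ tend to zero in the interior, being monotone near each end and constant elsewhere. This gives

$$\frac{d^+}{dt}\Big|_{t=0}B_+(S_tx,S_ty)\le-n\big(p(1)-p(0)\big).$$

Hence $p(1)<\infty$ and $p$ is bounded. The same holds for $q$ in reversed time, and (13) gives $pq\ge E^2$. So $(p,q,E)$ is a profile, and the upper derivative of the cost is at most $-n\mathcal D\le-n\Psi_k(a,\delta)$. ▷

### 4.2 Optimality

**Theorem 7.** *Let $\rho\in\mathbf R$, $n,\varepsilon>0$ and $a\ge|\delta|$. There are a $(\rho,n)$-flow and two points $x,y$, with these values of $a$ and $\delta$, such that*

$$\frac d{dt}\Big|_{t=0^+}A^\varepsilon(S_tx,S_ty)=-n\Psi_k(a,\delta).$$

*The space is an interval or, only if $\rho<0$, a hyperbolic plane.*

**Proof.** ◁ Take a minimizing profile as in Proposition 3.

*Case 1.* Suppose first $E>0$, and write $p=Ee^{2\chi}$, $q=Ee^{-2\chi}$. Then (4) becomes $\chi'\ge k+2E\sinh^2\chi$. With $v=\sqrt{2n\varepsilon E}$, define a path $\omega$ in $\mathbf R$, and a function $F$ on $[x,y]=[\omega_0,\omega_1]$, by

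$$\dot\omega=v\cosh\chi,\qquad\varepsilon F'(\omega)=v\sinh\chi .$$

Then (3) holds, and $F''=\chi'/\varepsilon\ge\rho+F'^2/n$ in the sense of distributions.

If $E=0$, we may assume $p=0$ by symmetry. Take $v=0$ and $\dot\omega=-\varepsilon F'(\omega)=\sqrt{n\varepsilon q/2}$. Since $q$ is exact, $F''=\rho+F'^2/n$. When $a=0$, take for $x=y$ a critical point of a solution of this equation.

Continue $F$ on both sides as a maximal solution of $F''=\rho+F'^2/n$, with $F'$ continuous at $x$ and $y$. Give it the value $+\infty$ at the finite ends of the resulting interval. Its gradient flow is a $(\rho,n)$-flow: the proof of [EKS, Lemma 2.4] uses only the tangent inequality for $e^{-F/n}$, and applies with subgradients.

For any path, $\frac12(|\dot\omega|^2+\varepsilon^2I+v^2)\ge|\dot\omega|\sqrt{v^2+\varepsilon^2I}$. This gives the Jacobi–Maupertuis bound

$$A^\varepsilon(x',y')\ge\int_{x'}^{y'}\sqrt{v^2+\varepsilon^2F'^2}-\frac{v^2}2 .\tag{16}$$

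Our path achieves equality at $(x,y)$. It is thus a minimizer, and by (5) the pair has the prescribed $a$ and $\delta$. Along $(S_tx,S_ty)$, the right side of (16) has derivative $-[F'\dot\omega]_0^1=-n\mathcal D$ at $t=0$. Theorem 6 gives the opposite inequality.

*Case 2.* Here $\rho<0$. On the hyperbolic plane of curvature $-1/L^2$, with $L^2=n/|\rho|$, put

$$u=\cosh(r/L),\qquad F=-n\log u,$$

where $r$ is the distance to a fixed point. Then $F''=\rho\,\mathrm{Id}+F'\otimes F'/n$ and $I=n|\rho|(1-u^{-2})$.

The function $J=(p+q)/2-m$ satisfies $J'=(p-q)J$ and $\int J=\Theta<0$. Hence $J<0$, and $(p+q)/2-E$ lies in $(0,|k|)$. So we can choose $x$ with $\varepsilon I(x)/n=(p(0)+q(0))/2-E$. Since $pq>E^2$, we can then choose a velocity at $x$ for which (3) holds at $s=0$.

By §2.1, the solution $\omega$ of the Newton equation with these data has the given profile, and $J=-|k|/u^2(\omega)$. Let $y=\omega_1$. We must show that $\omega$ is a minimizer.

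We use a Routh lift. If $g$ is the metric of the plane, $g+L^2u^2\,dT^2$ is the metric of hyperbolic three-space. Moreover

$$\frac{\varepsilon^2}2I=\frac{k^2L^2}2+\min_{\dot T}\Big(\frac12L^2u^2\dot T^2-n\varepsilon\dot T\Big),$$

with minimum at $\dot T=|k|/u^2$. Let $L\ell(T)$ be the distance from $(x,0)$ to $(y,T)$. Then

$$A^\varepsilon(x,y)=\frac{k^2L^2}2+\min_T\Big(\frac{L^2}2\ell(T)^2-n\varepsilon T\Big),\qquad\cosh\ell(T)=U\cosh T-B,\tag{17}$$

where $U=u(x)u(y)>1$ and $B$ does not depend on $T$.

The lift of $\omega$ with $\dot T=|k|/u^2$ is a geodesic. It ends at $T_*=-\Theta>0$, and its length is $L\lambda$ with $\lambda=\sqrt{-\kappa}$. By the first variation formula, $T_*$ is a critical point in (17), which reads $U\sinh T_*=|k|\,\mathsf s$.

Now use $H'(E)=0$. Write $C=\cosh\delta$. From $\partial_\kappa\mathsf c=-\mathsf s/2$ and $\partial_\kappa\mathsf s=(\mathsf c-\mathsf s)/2\kappa$, we get

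$$\tfrac12H'(E)=\frac{C\sinh T_*}{\mathsf s}-|k|\big(1-\beta(\mathsf c-C\cosh T_*)\big),\qquad\beta=\frac{\mathsf c-\mathsf s}{\mathsf c^2-1}\in\Big(0,\frac1{\mathsf c}\Big).$$

Therefore $C/U=1-\beta(\mathsf c-C\cosh T_*)$. Since $e^\delta=u(x)/u(y)$ and $u\ge1$, we have $C\le U$. So $\mathsf c-C\cosh T_*\ge0$, and $\beta<1/\mathsf c$ gives $C/U\ge C\cosh T_*/\mathsf c$. In other words,

$$B=U\cosh T_*-\mathsf c\le0 .$$

Put $Y=U\cosh T$ and $Z=\cosh\ell(T)$, so that $Z\ge Y>1$. Differentiating twice,

$$\ell''\sinh^3\ell=Y(Z^2-1)-Z(Y^2-U^2)\ge YZ\big[(Z-Z^{-1})-(Y-Y^{-1})\big]\ge0 .$$

So $\ell$ is convex and $\ell^2$ is strictly convex. Hence $T_*$ is the unique minimum point in (17), and $\omega$ is a minimizer. Uniqueness also makes (17) differentiable in the endpoints. The first variation formula then gives the derivative $-[F'\cdot\dot\omega]_0^1=-n\mathcal D$ along the flow. ▷

## 5 Link with the Schrödinger problem

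### 5.1 Entropic cost

On an $\mathrm{RCD}^*(\rho,n)$ space $M$, take $X=\mathcal P_2(M)$ and $F=\mathrm{Ent}$. The heat flow $(P_t)$ is a $(\rho,n)$-flow [EKS, Theorem 3.17], and $I$ is the Fisher information [AGS]. For smooth positive densities on a compact manifold, the infimum defining $A^\varepsilon$ is attained by the smooth entropic interpolation [GT]. So $A^\varepsilon$ is then the cost of [GLR, §5].

**Corollary 8.** *On every $\mathrm{RCD}^*(\rho,n)$ space, (11) and (12) hold for the heat flow and all pairs of measures of finite entropic cost.*

*On $\mathbf R^n$, they are equalities at all times for the Gaussian measures $\mathcal N(0,\alpha\,\mathrm{Id})$ and $\mathcal N(0,\beta\,\mathrm{Id})$ with $|\alpha-\beta|\ge2\varepsilon$. These pairs realize every $(a,\delta)$ with $a\ge|\delta|>0$.*

**Proof.** ◁ The first assertion is Theorem 6. On $\mathbf R^n$, the function $r(\mu)=(\int|z|^2d\mu)^{1/2}$ is $1$-Lipschitz for $W_2$, and $I(\mu)\ge n^2/r(\mu)^2$. On centered isotropic Gaussians, $r$ is an isometry, the last inequality is an equality, and $\mathrm{Ent}=-n\log r+\text{const}$. So their cost and their flow are those of $F=-n\log r$ on $(0,\infty)$.

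For this $F$, the Newton equation is solved by $\sqrt{n\alpha_s}$, where

$$\alpha_s=(1-s)^2\alpha+2s(1-s)\sqrt{\alpha\beta+\varepsilon^2}+s^2\beta .$$

Its energy is $E=(\alpha+\beta-2\sqrt{\alpha\beta+\varepsilon^2})/2\varepsilon$, which is nonnegative exactly when $|\alpha-\beta|\ge2\varepsilon$. In that case the path is a minimizer by (16). Its profile is exact with $pq=E^2$, so $\mathcal D=\Psi_0(a,\delta)$ by Proposition 4. As in Case 1 above, (11) is an equality. The heat flow preserves $\alpha-\beta$, so this holds at all times.

Conversely, let $\rho=0$ and $\delta\ne0$. The exact minimizing profile leads in Case 1 to a nonconstant solution of $F''=F'^2/n$. This is $-n\log r$, up to an isometry and an additive constant. ▷

### 5.2 The converse inequality

Suppose (1) holds on a compact manifold along a sequence $\varepsilon\to0$. Since $A^\varepsilon\to W_2^2/2$, [BGGK, Theorem 1] gives $\mathrm{Ric}\ge\rho$. One value of $\varepsilon$ is not enough.

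**Theorem 9.** *Fix $\varepsilon>0$.*

1. *There is a smooth nonconvex $F$ on $\mathbf R$ such that (1) holds with $(\rho,n)=(1/2,\infty)$ for all $x,y,t$.*
2. *For every $n\ge2$ there is a smooth metric on $\mathbf S^n$, with negative Ricci curvature at some point, such that (1) holds with $\rho=1$ for all smooth positive densities and all $t$.*

**Proof.** ◁ In both cases it suffices to prove the differential form of (1), which is then integrated as in Theorem 6.

*Part 1.* Let $F_j'(z)=z+b_j(z)$, where $b_j\in C_c^\infty(1,2)$, $\|b_j\|_\infty\to0$ and $\min b_j'\le-2$. We show that for large $j$, every minimizer satisfies

$$[F_j'(\omega)\dot\omega]_0^1\ge A^\varepsilon(x,y).$$

For the quadratic function, the left side equals $2A^\varepsilon(x,y)$. If $|x|,|y|\le1/2$, truncation shows that minimizers stay in $[-1/2,1/2]$, where $F_j$ is quadratic.

Suppose the inequality fails for minimizers $\omega^j$ along a subsequence, and divide $\omega^j$ by $\max(|x_j|,|y_j|)\ge1/2$. The rescaled perturbations still tend to zero uniformly. Along a further subsequence, the rescaled paths therefore converge in $H^1$ to a nonzero minimizer of the quadratic action.

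By conservation of energy, their speeds converge uniformly. Since the velocities are continuous and converge in $L^2$, the boundary velocities converge as well. In the limit, $2A^\varepsilon\le A^\varepsilon$ with $A^\varepsilon>0$, a contradiction.

*Part 2.* Let $g_0$ be round with $\mathrm{Ric}=3$. In normal coordinates around a point, put $g_j=e^{2v_j}g_0$ with $v_j(z)=j^{-2}v(jz)$, where $v$ is smooth, compactly supported and equal to $|z|^2$ near $0$.

At the center, $\mathrm{Ric}_j=3-4(n-1)<0$. The curvature is uniformly bounded below, and $g_j=g_0$ outside a ball $\mathcal B_j$ of vanishing volume. Since $g_j\to g_0$ uniformly, the Hölder and Sobolev inequalities give

$$\int_{\mathcal B_j}\xi^2\le o(1)\int(|\nabla\xi|^2+\xi^2),\qquad\text{uniformly in }\xi.\tag{18}$$

Write an entropic interpolation as $\mu_s=e^{\varphi+\psi}$, with $\varphi=\log P_{\varepsilon s}f$ and $\psi=\log P_{\varepsilon(1-s)}g$. Its velocity is $\varepsilon\nabla(\psi-\varphi)$. Set

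$$\mathcal G=\int(|\nabla\varphi|^2+|\nabla\psi|^2)\,d\mu_s,\qquad\mathcal H=\int(|\nabla^2\varphi|^2+|\nabla^2\psi|^2)\,d\mu_s,$$

$$\alpha=\int\Delta\varphi\,d\mu_s,\qquad\beta=\int\Delta\psi\,d\mu_s .$$

Then $A^\varepsilon=\varepsilon^2\int_0^1\mathcal G\,ds$ and $\frac d{ds}\mathrm{Ent}(\mu_s)=\varepsilon(\alpha-\beta)$. By [OW] (see also [GLR, §3.3]), the action of $(P_t\mu_s)_s$ has derivative $-2\varepsilon^2\int_0^1\mathcal K\,ds$ at $t=0$, where

$$\mathcal K=\int\big(\Gamma_2(\varphi)+\Gamma_2(\psi)\big)\,d\mu_s .$$

By Jensen's inequality in $s$, it is enough to prove that for large $j$,

$$\mathcal K\ge\mathcal G+\frac{(\alpha-\beta)^2}{2n}.\tag{19}$$

By symmetry assume $s\ge1/2$. Below, $C$ denotes constants independent of $j,s,f,g$. The two-sided heat kernel bounds [LY] and the estimate $\|\nabla P_th\|_\infty\le Ct^{-1/2}\|h\|_\infty$ for $t\le\varepsilon$ give $|\nabla\varphi|\le C$. Integrating by parts,

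$$\int|\nabla\psi|^2\,\nabla\psi\cdot\nabla(\varphi+\psi)\,d\mu_s=-\int\mathrm{div}(|\nabla\psi|^2\nabla\psi)\,d\mu_s\le C\int|\nabla\psi|^2|\nabla^2\psi|\,d\mu_s .$$

Young's inequality then yields $\int|\nabla\psi|^4d\mu_s\le C(\mathcal G+\mathcal H)$. Apply (18) to $|\nabla\varphi|\sqrt{\mu_s}$ and to $|\nabla\psi|\sqrt{\mu_s}$. With Bochner's formula, this gives $\gamma_j\to0$ such that, for large $j$,

$$\mathcal K\ge(1-\gamma_j)\mathcal H+2\mathcal G\ge(1-\gamma_j)\frac{\alpha^2+\beta^2}n+2\mathcal G .$$

Hence the difference between the two sides of (19) is at least

$$\mathcal G+\frac{(\alpha+\beta)^2}{2n}-\frac{\gamma_j}n(\alpha^2+\beta^2).$$

Finally, $\alpha=-\int\nabla\varphi\cdot\nabla(\varphi+\psi)\,d\mu_s$ satisfies $\alpha^2\le C\mathcal G$. So $\alpha^2+\beta^2\le3C\mathcal G+2(\alpha+\beta)^2$, and (19) holds for large $j$. ▷

### 5.3 Conclusion

- Among $(\rho,n)$-flows, $n\Psi_k$ is the optimal rate for all values of the parameters. For $\rho<0$ it is given by the one-dimensional convex problem of Definition 1; we have no closed formula in that case.
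- Among heat flows, the rate is optimal when $\rho=0$, $n$ is an integer and $\delta\ne0$. For $\rho\ne0$ the extremal flows of Theorem 7 are not constructed as heat flows, and we do not determine the best rate in this smaller class.
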